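\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\subjclass[2020]{03E35, 46L05, 46L85, 46B26}
\title[An operator algebra without large irredundant sets]{A short construction
of an operator algebra without large irredundant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hida and Koszmider used $\diamondsuit$ to obtain a nonseparable, scattered, fully
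noncommutative C*-subalgebra of $\B(\ell_2)$ whose irredundant sets are all countable
and whose commutative subalgebras are all separable. We give a short and self-contained
proof of their theorem.

The proof needs only the weaker principle $\clubsuit$ and gives a stronger conclusion:
for each closed linear subspace $Y$ of the algebra $\A$, one of the Banach spaces $Y$ and
$\A/Y$ is separable. The statements about irredundant sets and about commutative
subalgebras both follow at once from this property.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A subset $\X$ of a C*-algebra is irredundant when each $a\in\X$ lies outside some
C*-subalgebra which contains $\X\setminus\{a\}$. A closed linear subspace $Y$ of a Banach
space $V$ is coseparable when $V/Y$ is separable.
\end{definition}

Large structures with only countable irredundant sets first appeared in the commutative
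setting, under additional set-theoretic axioms. Rubin obtained such a Boolean algebra from
$\diamondsuit$ (\cite{rubin}). The analogous Banach spaces, nonseparable but without
uncountable biorthogonal systems, are due to Kunen under the continuum hypothesis
(see \cite{negrepontis}) and to Shelah under $\diamondsuit$ (\cite{shelah}). Kunen's example is
a $C(K)$ for a scattered $K$ of the type introduced by Ostaszewski (\cite{ostaszewski}), and a
version based on $\clubsuit$\footnote{The principle $\clubsuit$ is stated and derived from
$\diamondsuit$ in Section 2.3. Unlike $\diamondsuit$, it is consistent with the failure of the
continuum hypothesis (see \cite{shelah-book}).} can be found in \cite{hajek}. Nonseparable
C*-algebras with only separable commutative subalgebras, on the other hand, exist in ZFC
(\cite{popa}, and \cite{bice} building on \cite{akemann-doner}). Hida and Koszmider showed that
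one algebra can exhibit both phenomena:

\begin{theorem}[Theorem 1.2 of \cite{hk}]\label{theorem-hk}
Under $\diamondsuit$, some nonseparable C*-subalgebra of $\B(\ell_2)$ is scattered and fully
noncommutative, while all of its irredundant sets are countable and all of its commutative
subalgebras are separable.
\end{theorem}

Their proof, the only one we know of, rests on Todorcevic's theorem that $\diamondsuit$ yields
capturing construction schemes (\cite{stevo-scheme}). They develop a partial order of
finite-dimensional approximations with three types of amalgamations, perform these along a
scheme, and analyse uncountable families of projections in the limit. The purpose of this note
is to replace this apparatus by a plain recursion of length $\omega_1$. We obtain the following
strengthening of Theorem \ref{theorem-hk}.

\begin{theorem}\label{theorem-club}
Assume $\clubsuit$. There is an AF, scattered, thin-tall and fully noncommutative C*-algebra
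$\A\subseteq\B(\ell_2)$ of density $\omega_1$ such that
\begin{enumerate}
\item every closed linear subspace of $\A$ is separable or coseparable,
\item all irredundant sets, and even all biorthogonal systems, in $\A$ are countable,
\item all commutative subalgebras of $\A$ are separable.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Proposition \ref{structure} and Theorem \ref{theorem-main} with
Proposition \ref{reduction}.
\end{proof}

The skeleton of the recursion is the ZFC construction of a thin-tall algebra by Ghasemi and
Koszmider (Theorem 7.6 of \cite{gk}): write the algebra obtained so far as $\CC\otimes\K$ and
enlarge it to $\widetilde\CC\otimes\K$. What we add is the choice of the tensor decomposition at
limit stages (Lemma \ref{decomposition}) and the use of (1) as the goal. If a subspace $Y$ is not
coseparable, then it is annihilated by uncountably many functionals which vanish on larger
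and larger ideals. At some limit stage $\delta$ the principle $\clubsuit$ guesses approximate
supports of a sequence of them. The decomposition places these supports so that the
functionals control all vector states of the quotient by the $\delta$-th ideal, whatever is done
at the later stages. This makes $Y$ separable.

Using $\clubsuit$ to make a guessed sequence accumulate at a whole new Cantor-Bendixson level
is Ostaszewski's idea (\cite{ostaszewski}), applied here to functionals in place of points. The
compression in the final proof is a form of the excision of states of Akemann, Anderson and
Pedersen (\cite{aap}), which was used in connection with irredundance by Hida (\cite{hida}).

The statements about products and commutators of projections through which
Theorem \ref{theorem-hk} is reached in \cite{hk} (Theorem 6.2 (1) there) are neither used nor
reproved here. Theorem \ref{theorem-club} does need some additional axiom, since under
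Martin's Maximum every nonseparable Banach space has an uncountable biorthogonal system
(\cite{stevo-biort}).

Section 2 contains the definitions and two routine lemmas. In Section 3 we derive (2) and (3)
from (1). The decomposition lemma is proved in Section 4, and in Section 5 we build the algebra
and prove (1).

All linear spaces are complex and $\N=\{0,1,\dots\}$. By $(e_i)_{i\in\N}$ we denote the standard
basis of $\ell_2$ and by $c_{00}$ its linear span. For $v,w\in\ell_2$ we put
$E_{v,w}=\langle\,\cdot\,,w\rangle v$ and $E_v=E_{v,v}$. The operators $E_{v,w}$ with
$v,w\in c_{00}$ span the $*$-algebra $M_\infty=\bigcup_k M_k$, whose closure is the algebra $\K$
of compact operators on $\ell_2$. The algebraic tensor product is denoted by $\odot$. The algebra
$\widetilde S$ is obtained by adjoining a new unit to $S$, in particular $\widetilde{\{0\}}=\C$.

\section{Preliminaries}

\subsection{Scattered C*-algebras}

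We follow the terminology of \cite{gk} and \cite{hk}. A nonzero projection $p$ of a C*-algebra
$\A$ is minimal if $p\A p=\C p$. The minimal projections generate a closed ideal $\I^{At}(\A)$.
The algebra $\A$ is scattered if there is a strictly increasing continuous chain
$(\I_\alpha)_{\alpha\leq\gamma}$ of closed ideals from $\{0\}$ to $\A$ such that
$$\I_{\alpha+1}/\I_\alpha=\I^{At}(\A/\I_\alpha)\quad\hbox{for all }\alpha<\gamma.$$
This chain is called the Cantor-Bendixson series. If each $\I_{\alpha+1}/\I_\alpha$ is isomorphic
to the algebra of all compact operators on some Hilbert space, then $\A$ is fully noncommutative.
If these quotients are separable and $\gamma=\omega_1$, then $\A$ is thin-tall.

Only textbook C*-algebra theory will be used (see e.g. \cite{blackadar}), including the following
facts about ideals.
\begin{enumerate}[(F1)]
\item The map $\I\mapsto\I\otimes\K$ is an order isomorphism between the closed ideals of $\CC$
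and those of $\CC\otimes\K$, and $(\CC\otimes\K)/(\I\otimes\K)\cong(\CC/\I)\otimes\K$.
\item If a chain of C*-subalgebras $\A_i$ has dense union in $\A$, then each closed ideal $\I$ of
$\A$ is the closure of $\bigcup_i(\I\cap\A_i)$.
\item A nondegenerate representation of a closed ideal of $\A$ extends to a representation of
$\A$ on the same Hilbert space.
\end{enumerate}

\subsection{Pre-AF algebras}

Working with dense $*$-subalgebras will spare us perturbation arguments.

\begin{definition}
A $*$-algebra $R$ is pre-AF if each of its finite subsets lies in a $*$-subalgebra which is a
finite-dimensional C*-algebra. It is roomy if, in addition, for any projections $p,u\in R$ there
is $s\in R$ with $s^*s=p$ and $us=0$. A pair in $R$ means an ordered pair $(p,q)$ of projections
of $R$ with $pq=0$.
\end{definition}

A pre-AF algebra $R$ has a unique C*-norm, and its completion $\overline R$ is AF, that is, the
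closure of a directed union of finite-dimensional C*-subalgebras. Every $*$-subalgebra of $R$ is
pre-AF. The union of a chain of roomy algebras is roomy. If $S$ is pre-AF, then
$\widetilde S\odot M_\infty$ is roomy: for $p,u\in\widetilde S\odot M_k$ take
$s=(1\otimes\sum_{i<k}E_{e_{k+i},e_i})p$.

\begin{definition}\label{def-carries}
Suppose that $R$ is pre-AF and $\phi$ is a bounded linear functional on $\overline R$. A pair
$(p,q)$ in $R$ carries $\phi$ if
$$|\phi(p)|>1\qquad\hbox{and}\qquad
\sup_{\|a\|\leq1}\big|\phi(a)-\phi\big((p+q)a(p+q)\big)\big|<1/8.$$
\end{definition}

\begin{lemma}\label{carried}
Suppose that $R$ is pre-AF. Then every nonzero bounded functional on $\overline R$ has a scalar
multiple $\phi$ such that the pairs which carry $\phi$ form a nonempty norm open subset of the
set of all pairs in $R$.
\end{lemma}
\begin{proof}
Openness is clear. As $R$ is spanned by its projections, there are a multiple $\phi$ and a
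projection $p\in R$ with $|\phi(p)|>1$. The projections $g\in R$ are upward directed and form
an approximate unit of $\overline R$. So for a state $\tau$ we have $\tau(g)\to1$, and by the
Cauchy-Schwarz inequality
$$|\tau(a-gag)|\leq|\tau(a-ga)|+|\tau(ga-gag)|\leq2(1-\tau(g))^{1/2}\|a\|.$$
Since $\phi$ is a linear combination of states, $(p,g-p)$ carries $\phi$ for a large enough
$g\geq p$.
\end{proof}

\subsection{The principle $\clubsuit$}

Limit ordinals are understood to be nonzero.

\begin{definition}[\cite{ostaszewski}]
A $\clubsuit$-sequence assigns to each limit ordinal $\delta<\omega_1$ a cofinal subset
$L_\delta=\{\delta_0<\delta_1<\dots\}$ of $\delta$ of order type $\omega$, in such a way that
every uncountable $X\subseteq\omega_1$ includes some $L_\delta$. The principle $\clubsuit$ asserts
that such a sequence exists.
\end{definition}

To get it from a $\diamondsuit$-sequence $(D_\alpha)_{\alpha<\omega_1}$, choose
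$L_\delta\subseteq D_\delta$ whenever $D_\delta$ is a cofinal subset of $\delta$. For an
uncountable $X$ the limit ordinals $\delta$ with $\sup(X\cap\delta)=\delta$ form a closed
unbounded set. One of them satisfies $X\cap\delta=D_\delta$, and then $L_\delta\subseteq X$.

\subsection{A criterion for separability}

\begin{lemma}\label{riesz}
Suppose that $Y$ and $Z$ are closed subspaces of a Banach space, $Z$ is separable and
$\dist(a,Z)\leq\|a\|/4$ for all $a\in Y$. Then $Y$ is separable.
\end{lemma}
\begin{proof}
Otherwise Riesz's lemma, applied $\omega_1$ times, gives uncountably many unit vectors of $Y$
at mutual distances greater than $2/3$. Each is within $1/3$ of a point of a fixed countable dense
subset of $Z$, and no point can serve two of them.
\end{proof}

\section{Irredundant sets and coseparable subspaces}

\begin{proposition}\label{reduction}
Suppose that every closed linear subspace of a C*-algebra $\A$ is separable or coseparable.
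\begin{enumerate}
\item All irredundant sets and all biorthogonal systems in $\A$ are countable.
\item If $\A$ is the union of an increasing chain $(\A_\alpha)_{\alpha<\omega_1}$ of closed ideals
and no $\A/\A_\alpha$ is commutative, then all commutative subalgebras of $\A$ are separable.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Otherwise there is an uncountable $\X\subseteq\A$ in which each element has a positive
distance from the linear span of the others. Shrinking $\X$, we may assume that all these
distances exceed some $\varepsilon>0$. Split $\X$ into two uncountable sets $\X_0,\X_1$ and let
$Y$ be the closed linear span of $\X_0$. The elements of $\X_0$ are $\varepsilon$-separated in $Y$,
and those of $\X_1$ are $\varepsilon$-separated in $\A/Y$. So neither space is separable.

(2) Otherwise some closed commutative subalgebra $Y$ is coseparable, so $Y+D$ is dense in $\A$
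for a countable set $D$. Take $\alpha$ with $D\subseteq\A_\alpha$. Then $Y$ has dense image in
$\A/\A_\alpha$, which is therefore commutative.
\end{proof}

\section{Tensor decompositions with prescribed projections}

Roominess is the algebraic form of the condition by which Hjelmborg and R{\o}rdam characterized
stability (\cite{hr}). The next lemma is an elementary case of their result, with extra control
over a given sequence of pairs.

\begin{lemma}\label{decomposition}
Suppose that a $*$-algebra $R$ of countable linear dimension is the union of roomy self-adjoint
ideals $J_0\subseteq J_1\subseteq\dots$. For each $n\in\N$ let $(p_n,q_n)$ be a pair in $J_{n+1}$
and let $v_n\in c_{00}$ be a unit vector. Then there are a pre-AF algebra $S$, pairs $(x_n,y_n)$
in $S$ and a $*$-isomorphism $\Theta:S\odot M_\infty\to R$ such that for all $n\in\N$
$$p_n-\Theta(x_n\otimes E_{v_n})\in J_n\qquad\hbox{and}\qquad
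q_n-\Theta(y_n\otimes E_{e_0})\in J_n.$$
\end{lemma}
\begin{proof}
Fix elements $d_n\in J_{n+1}$ which span $R$ (list a countable spanning set, inserting zeros when
necessary). We construct projections $g_k$, possibly zero, and partial isometries $s_{k,i}$ for
$k,i\in\N$ such that
\begin{itemize}
\item $s_{k,0}=g_k$ and $s_{k,i}^*s_{k,i}=g_k$,
\item the range projections $r_{k,i}=s_{k,i}s_{k,i}^*$ are pairwise orthogonal.
\end{itemize}

Before step $n$ these elements are defined for $k<3n$ and $i<n$, and they belong to $J_n$. Let
$u_n\in J_n$ be the sum of the range projections defined so far, so $u_0=0$. Take a
finite-dimensional C*-algebra $F\subseteq J_{n+1}$ containing $u_n,p_n,q_n,d_n$. The unit $z$ of
its ideal $F\cap J_n$ is central in $F$ and $u_n\leq z$. Hence
$$g_{3n}=p_n-p_nz,\qquad g_{3n+1}=q_n-q_nz,\qquad g_{3n+2}=1_F-u_n-g_{3n}-g_{3n+1}$$
are projections orthogonal to each other and to $u_n$. Put $s_{k,0}=g_k$ for these three values
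of $k$. As $J_{n+1}$ is roomy, we can choose in it, one at a time, the missing $s_{k,i}$ for
$k<3n+3$ and $i<n+1$, each with range projection orthogonal to the sum of all the earlier ones.
This ends step $n$.

We have $u_{n+1}\geq1_F$ and so $d_n=u_{n+1}d_nu_{n+1}$. It follows that, as a vector space, $R$
is the direct sum of the spaces $r_{k,i}Rr_{l,j}$. Let
$$S=\bigoplus_{k,l\in\N}g_kRg_l,$$
which is a $*$-subalgebra of $R$ and so is pre-AF. For each $k$ choose an orthonormal sequence
$(w_{k,i})_{i\in\N}$ with linear span $c_{00}$, making sure that $w_{3n,0}=v_n$ and
$w_{3n+1,0}=e_0$ for all $n$. Define
$$\Theta(x\otimes E_{w_{k,i},w_{l,j}})=s_{k,i}\,x\,s_{l,j}^*\qquad\hbox{for }x\in g_kRg_l.$$
For fixed $k,l$ the operators $E_{w_{k,i},w_{l,j}}$ form a linear basis of $M_\infty$, and
$x\mapsto s_{k,i}xs_{l,j}^*$ is a bijection of $g_kRg_l$ onto $r_{k,i}Rr_{l,j}$. So $\Theta$ extends
to a linear bijection of $S\odot M_\infty$ onto $R$, which clearly preserves adjoints.

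To see that it preserves products, let $x\in g_kRg_l$ and $x'\in g_{k'}Rg_{l'}$. Both of
$$(x\otimes E_{w_{k,i},w_{l,j}})(x'\otimes E_{w_{k',i'},w_{l',j'}})\qquad\hbox{and}\qquad
(s_{k,i}xs_{l,j}^*)(s_{k',i'}x's_{l',j'}^*)$$
vanish unless $(l,j)=(k',i')$. In that case they are equal to
$xx'\otimes E_{w_{k,i},w_{l',j'}}$ and $s_{k,i}xx's_{l',j'}^*$ respectively.

Finally put $x_n=g_{3n}$ and $y_n=g_{3n+1}$. With $z\in J_n$ from step $n$ we get
$\Theta(x_n\otimes E_{v_n})=p_n-p_nz$ and $\Theta(y_n\otimes E_{e_0})=q_n-q_nz$.
\end{proof}

\section{An operator algebra along a $\clubsuit$-sequence}

\subsection{The recursion}

Fix the following objects:
\begin{itemize}
\item a $\clubsuit$-sequence with terms $L_\delta=\{\delta_0<\delta_1<\dots\}$,
\item a sequence $(v_n)_{n\in\N}$ of unit vectors of $c_{00}$ which is dense in the unit sphere
of $\ell_2$ and repeats each of its values infinitely often,
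\item pairwise disjoint uncountable sets $\Gamma_{\alpha,m}\subseteq[\alpha,\omega_1)$ for
$\alpha<\omega_1$ and $m\in\N$.
\end{itemize}
We define an increasing chain $(R_\alpha)_{\alpha<\omega_1}$ of roomy algebras of countable
dimension, each an ideal of all the later ones. Along with $R_\alpha$ we choose a pre-AF algebra
$S_\alpha$ and an identification $R_\alpha=S_\alpha\odot M_\infty$.

We also keep a list of pairs. As soon as $R_\alpha$ is defined, choose a norm dense sequence in
the set of its pairs, and let $(p_\xi,q_\xi)$ be the $m$-th term of this sequence for all
$\xi\in\Gamma_{\alpha,m}$. If $\xi$ lies in no $\Gamma_{\alpha,m}$, let $p_\xi=q_\xi=0$. Thus
$(p_\xi,q_\xi)$ is known by the end of stage $\xi$ and is a pair in $R_\xi$.

Start with $R_0=S_0=\{0\}$. At a successor stage put
$$R_{\alpha+1}=\widetilde{S_\alpha}\odot M_\infty\supseteq S_\alpha\odot M_\infty=R_\alpha.$$
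Clearly $R_\alpha$ is an ideal of $R_{\alpha+1}$. So is $R_\beta$ for $\beta<\alpha$: each
$x\in R_\beta$ equals $ux$ for some $u\in R_\beta$, and then $ax=(au)x\in R_\alpha R_\beta\subseteq
R_\beta$ for $a\in R_{\alpha+1}$. Since $M_\infty\cong M_\infty\odot M_\infty$, we can and do take
for $S_{\alpha+1}$ a copy of $R_{\alpha+1}$.

At a limit stage $\delta$ put $R_\delta=\bigcup_{\alpha<\delta}R_\alpha$. Apply
Lemma \ref{decomposition} to the ideals $J_n=R_{\delta_n}$, the pairs
$(p_{\delta_{n+1}},q_{\delta_{n+1}})$ and the vectors $v_n$. It provides an identification
$R_\delta=S_\delta\odot M_\infty$ and pairs $(x^\delta_n,y^\delta_n)$ in $S_\delta$ such that
\begin{equation}\label{position}
p_{\delta_{n+1}}\equiv x^\delta_n\otimes E_{v_n}\quad\hbox{and}\quad
q_{\delta_{n+1}}\equiv y^\delta_n\otimes E_{e_0}\quad\hbox{modulo }R_{\delta_n}.
\end{equation}

This completes the recursion. Let $R=\bigcup_{\alpha<\omega_1}R_\alpha$,
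$\A=\A_{\omega_1}=\overline R$ and $\A_\alpha=\overline{R_\alpha}$. The $\A_\alpha$ for
$\alpha<\omega_1$ form a continuous chain of separable closed ideals with union $\A$.

\subsection{The ideals of the algebra}

The next proposition does not depend on \eqref{position}. It is essentially contained in
\cite{gk}, and we include a proof for completeness.

\begin{proposition}\label{structure}
For each $\alpha<\omega_1$ there is a representation $\pi_\alpha:\A\to\B(\ell_2)$ with kernel
$\A_\alpha$ such that $\pi_\alpha(1\otimes T)=T$ for
$1\otimes T\in\widetilde{S_\alpha}\odot M_\infty$. In particular, no $\A/\A_\alpha$ for
$\alpha<\omega_1$ is commutative and $\pi_0$ embeds $\A$ into $\B(\ell_2)$. The algebra $\A$ is
AF, scattered, thin-tall, fully noncommutative and has density $\omega_1$.
\end{proposition}
\begin{proof}
Let $\CC_\alpha=\overline{S_\alpha}$. By the uniqueness of the norms,
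$\A_\alpha=\CC_\alpha\otimes\K$ and $\A_{\alpha+1}=\widetilde{\CC_\alpha}\otimes\K$, so
$\A_{\alpha+1}/\A_\alpha\cong\K$. Thus the chain is strictly increasing and the AF algebra $\A$ has
density $\omega_1$.

We show by induction on $\alpha\leq\omega_1$ that every closed ideal of $\A_\alpha$ is some
$\A_\beta$. This is trivial for $\alpha=0$ and follows from (F2) at limit ordinals. To pass from
$\alpha$ to $\alpha+1$, first note that $\CC_\alpha$ has no nonzero unital quotient. If $\alpha$ is
zero or a successor, this follows from $\CC_\alpha\cong\CC_\alpha\otimes\K$ and (F1). If $\alpha$
is a limit, then by (F1) and the inductive hypothesis $\CC_\alpha$ has no maximal proper closed
ideal, while a nonzero unital quotient would provide one. Now if a closed ideal $\I$ of
$\widetilde{\CC_\alpha}$ is not included in $\CC_\alpha$, then
$\I+\CC_\alpha=\widetilde{\CC_\alpha}$. So $\widetilde{\CC_\alpha}/\I$ is a unital quotient of
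$\CC_\alpha$ and hence is zero. By (F1) every proper closed ideal of $\A_{\alpha+1}$ is therefore
included in $\A_\alpha$, which completes the induction.

By (F3) the quotient map $\widetilde{\CC_\alpha}\otimes\K\to\K$ extends to a representation
$\pi_\alpha$ of $\A$ on $\ell_2$. Its kernel is some $\A_\beta$ whose intersection with
$\A_{\alpha+1}$ is $\A_\alpha$, so $\beta=\alpha$. As $\pi_\alpha[\A]$ includes
$\K=\pi_\alpha[\A_{\alpha+1}]$, its minimal projections are exactly the projections of rank one.
Hence $\I^{At}(\A/\A_\alpha)=\A_{\alpha+1}/\A_\alpha\cong\K$. So
$(\A_\alpha)_{\alpha\leq\omega_1}$ is the Cantor-Bendixson series of $\A$, and the remaining
assertions follow.
\end{proof}

\subsection{The subspaces of the algebra}

\begin{theorem}\label{theorem-main}
Every closed linear subspace of $\A$ is separable or coseparable.
\end{theorem}
\begin{proof}
Suppose that $Y$ is a closed subspace which is not coseparable. For each $\alpha<\omega_1$ the
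subspace $Y+\A_\alpha$ is not dense, so some nonzero bounded functional vanishes on it. By
Lemma \ref{carried} and the choice of the list of pairs, a multiple of this functional is carried
by $(p_\xi,q_\xi)$ for some $\xi>\alpha$. Repeat this $\omega_1$ times, always taking $\alpha$
above all the $\xi$ chosen before. We obtain an uncountable $X\subseteq\omega_1$ and functionals
$\phi_\xi$ for $\xi\in X$ such that
\begin{itemize}
\item $(p_\xi,q_\xi)$ carries $\phi_\xi$,
\item $\phi_\xi$ vanishes on $Y$ and on $\A_\eta$ for all $\eta\in X\cap\xi$.
\end{itemize}
Shrinking $X$, we may assume that $\|\phi_\xi\|\leq C$ for a constant $C$ and all $\xi\in X$.
By $\clubsuit$ there is a limit ordinal $\delta$ with $L_\delta\subseteq X$. Write $\pi=\pi_\delta$
and
$$Y_0=\{a\in Y:\langle\pi(a)e_0,e_0\rangle=0\}.$$
We claim that
\begin{equation}\label{estimate}
|\langle\pi(a)v,v\rangle|\leq\|a\|/8\qquad\hbox{for all }a\in Y_0\hbox{ and }v\in\{v_n:n\in\N\}.
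\end{equation}

Fix such $a$ and $v$, and let $G\in M_\infty$ be the projection onto the span of $v$ and $e_0$.
All tensors below refer to $R_{\delta+1}=\widetilde{S_\delta}\odot M_\infty$. The element
$$b=(1\otimes G)\,a\,(1\otimes G)-1\otimes G\pi(a)G$$
satisfies $\pi(b)=0$, so $b\in\A_\delta$ and therefore $\dist(b,\A_{\delta_n})\to0$.

Consider any $n$ with $v_n=v$. Put $\xi=\delta_{n+1}$ and
$$h=x^\delta_n\otimes E_v+y^\delta_n\otimes E_{e_0}.$$
As $x^\delta_ny^\delta_n=0$, this is a projection below $1\otimes G$ and
\begin{align*}
hah&=hbh+x^\delta_n\otimes E_v\pi(a)E_v+y^\delta_n\otimes E_{e_0}\pi(a)E_{e_0}\\
&=hbh+\langle\pi(a)v,v\rangle\,x^\delta_n\otimes E_v,
\end{align*}
where the second equality uses $a\in Y_0$. By \eqref{position} we have $h\equiv p_\xi+q_\xi$ and
$x^\delta_n\otimes E_v\equiv p_\xi$ modulo the ideal $\A_{\delta_n}$. The functional $\phi_\xi$
vanishes on this ideal because $\delta_n\in X\cap\xi$. Hence
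$$\phi_\xi\big((p_\xi+q_\xi)a(p_\xi+q_\xi)\big)=\phi_\xi(hbh)+\langle\pi(a)v,v\rangle\,\phi_\xi(p_\xi),$$
and also $|\phi_\xi(hbh)|\leq C\dist(b,\A_{\delta_n})$. Since $(p_\xi,q_\xi)$ carries $\phi_\xi$
and $\phi_\xi(a)=0$, the left-hand side has modulus at most $\|a\|/8$, while
$|\phi_\xi(p_\xi)|>1$. It follows that
$$|\langle\pi(a)v,v\rangle|\leq\|a\|/8+C\dist(b,\A_{\delta_n}).$$
There are infinitely many $n$ with $v_n=v$, so \eqref{estimate} is proved.

The vectors $v_n$ are dense in the unit sphere, and the norm of an operator on a complex Hilbert
space is at most twice its numerical radius. So \eqref{estimate} gives
$$\dist(a,\A_\delta)=\|\pi(a)\|\leq\|a\|/4\qquad\hbox{for all }a\in Y_0.$$
By Lemma \ref{riesz} the space $Y_0$ is separable. Its codimension in $Y$ is at most one, so $Y$
is separable as well.
\end{proof}

\end{document}
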